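\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{All Extensions of the Conformal Algebra in Massless Particle Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find every Lie algebra of polynomial differential operators that contains the conformal algebra of the quantum massless particle in $d\geq 3$ dimensions. There are 27 for odd $d$ and 28 for even $d$. Exactly four are proper off shell extensions of the conformal algebra. The conformal generators and non-commutative coordinates of Snyder type together generate all polynomial differential operators.
\end{abstract}

\section{Introduction}

\noindent The massless particle is the simplest system in which conformal symmetry and a mass shell constraint meet. It is therefore a natural place to ask how far a space-time symmetry can be enlarged, and whether the enlargement has room for non-commuting coordinates such as those of Snyder [1].

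Chagas-Filho [2] proposed to multiply the conformal generators by $1+\beta$, where $\beta$ depends on the squared velocity. He obtained an off shell extension of the conformal algebra and related it to a non-commutative geometry. Later work connected Snyder brackets to two-time physics [3] and constructed deformed conformal generators in Snyder space [4]. In [2], $\beta$ commutes with $x^\mu$ when the algebra is computed, but it is a function of the momentum when the coordinates are computed. If it is a function of the momentum throughout, the brackets acquire new terms. One must then ask what algebra is really generated, and what other extensions exist.

Parts of the answer are known. Ogievetsky [5] showed that conformal and linear vector fields generate all polynomial vector fields. Boniver and Lecomte [6] proved that the conformal algebra is maximal among these fields. At higher order, Eastwood [7] determined the symmetry operators of the wave equation. Modulo the equation they form the higher spin algebra of [8], for which there are uniqueness results under various assumptions [9,10]. The associative algebra generated by the conformal generators off shell, and its ideals, were studied by Michel [11] and by Joung and Mkrtchyan [12]. The closest classification we know is one-dimensional: De Sole and Kac [13] found the subalgebras of $gc_1$ normalized by a Virasoro element.

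In this work we classify all Lie algebras between the conformal algebra of the massless particle and the algebra of polynomial differential operators. We make no assumption on the order or spin of the new generators, or on the dimension of their multiplets, and we do not require them to preserve the mass shell. The list is finite and is given in section 3. It extends the theorem of [6] from vector fields to operators of every order, and to our knowledge it is new. It shows that the generators of [2] lead to the same Lie algebra for every non-constant polynomial $\beta$. It also shows that no proper subalgebra contains both the conformal generators and the non-commutative coordinates. We begin by reviewing the decomposition of differential operators into conformal multiplets.

\section{Conformal Multiplets}

Let $\eta_{\mu\nu}$ be a flat metric of any signature in $d\geq3$ dimensions. Let $W$ be the Weyl algebra of differential operators with complex polynomial coefficients. For each weight $\Delta$ the operators
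\begin{equation}
\begin{aligned}
P_\mu&=\partial_\mu, & M_{\mu\nu}&=x_\mu\partial_\nu-x_\nu\partial_\mu,\\
D&=x\cdot\partial+\Delta, & K_\mu&=2x_\mu D-x^2\partial_\mu
\end{aligned}\tag{2.1}
\end{equation}
span the conformal algebra $\g\simeq so(d+2,\C)$. In particular,
\begin{equation}
[D,P_\mu]=-P_\mu,\quad [D,K_\mu]=K_\mu,\quad [P_\mu,K_\nu]=2(\eta_{\mu\nu}D-M_{\mu\nu}).\tag{2.2}
\end{equation}
Normalize the quadratic Casimir operator to be non-negative on finite-dimensional irreducible modules. In the realization (2.1) it equals $\Delta(\Delta-d)$.

The algebra $\g$ acts on $W$ by commutators. Its action on principal symbols, which are polynomials in $x$ and $p$, does not depend on $\Delta$. Put $q=p^2$, and let $H_s$ be the space of harmonic polynomials of degree $s$ in $p$. The space of symbols is the direct sum of the modules
\begin{equation}
A_\alpha=q^j\,\C[x]\,H_{s},\qquad \alpha=(r,j),\quad r\geq j\geq0,\quad s=r-j.\tag{2.3}
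\end{equation}
The \emph{order} of the multiplet $\alpha$ is its degree $a=r+j$ in $p$.

The module $A_\alpha$ is the graded dual of the generalized Verma module of highest weight $(a,s,0,\dots,0)$. It thus has a unique irreducible submodule, which is finite-dimensional, has this highest weight and is generated by $q^jH_s$. The center of the enveloping algebra $U(\g)$ acts on the $A_\alpha$ by pairwise distinct characters. Its eigenspaces therefore split the filtration of $W$ by order:
\begin{equation}
W=\bigoplus_\alpha W_\alpha,\qquad W_\alpha\simeq A_\alpha .\tag{2.4}
\end{equation}
The isomorphism is the principal symbol, and its inverse is the equivariant quantization of [14]. The inverse is polynomial in $\Delta$, since it consists of normal ordering followed by the action of a fixed central element. Every submodule of $W$ is the sum of its intersections with the $W_\alpha$.

Let $V_\alpha\subset W_\alpha$ be the irreducible submodule. It is generated by $\Box^jH_s(\partial)$, where $\Box=\partial^2$. The space
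\begin{equation}
F=\bigoplus_\alpha V_\alpha\tag{2.5}
\end{equation}
consists of all operators that generate finite-dimensional modules. It is therefore closed under products, and it is the associative algebra generated by $\g$ (see also [11]).

We need all submodules of $A_\alpha$. Consider first $A_{0,0}=\C[x]$. For a harmonic polynomial $h(x)$ of degree $m$, write $x_\mu h=h_++x^2\partial_\mu h/(2m+d-2)$, where $h_+$ is harmonic. The action on symbols is
\begin{equation}
\begin{aligned}
P_\mu (x^{2k}h)&=2k\,x^{2k-2}h_++\frac{2m+2k+d-2}{2m+d-2}\,x^{2k}\partial_\mu h,\\
K_\mu (x^{2k}h)&=2(k+m)\,x^{2k}h_++\frac{2k+2-d}{2m+d-2}\,x^{2k+2}\partial_\mu h .
\end{aligned}\tag{2.6}
\end{equation}
The spaces labelled by $(k,m)$ are irreducible and inequivalent under rotations and dilatations. Hence the only non-zero proper submodules are the constants and, for even $d$, the sum of the spaces with $k<d/2$. The latter is $\ker\Box^{d/2}$.

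We now use the translation principle [15, chapters 7 and 9]. The translation functor between the blocks of category $\mathcal O$ with dominant integral weights $0$ and $(a,s,0,\dots,0)$ is an equivalence. It takes $A_{0,0}$ to $A_\alpha$, and it takes a module $U$ to a direct summand of $V_\alpha\otimes U$.

Let $Q=P_\mu P^\mu\in U(\g)$, which acts on symbols as the Laplacian in $x$. Suppose that $Q$ is nilpotent on $U$ and that $V$ is finite-dimensional. Then $Q$ is nilpotent on $V\otimes U$, where it acts as the sum of the commuting nilpotent operators $Q\otimes1$, $2P_\mu\otimes P^\mu$ and $1\otimes Q$. It follows that the submodules of $W_\alpha$ form a chain with the following \emph{types}:
\begin{center}
\begin{tabular}{cl}
0 & the zero module,\\
1 & the finite-dimensional module $V_\alpha$,\\
2 & for even $d$ only, an infinite-dimensional module with $Q$ nilpotent,\\
3 & the whole of $W_\alpha$, on which $Q$ is not nilpotent.
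\end{tabular}
\end{center}
The symbols of a submodule of type 2 or 3 include
\begin{equation}
(n\cdot x)^m\,q^j\,(n\cdot p)^s\qquad\text{for all $m\geq0$ and all complex null vectors $n$.}\tag{2.7}
\end{equation}
For type 3 this is clear. For even $d$, multiply the symbols of $V_\alpha$ by the functions in $\ker\Box^{d/2}$. The products span an infinite-dimensional submodule which contains (2.7). It is a quotient of a tensor product on which $Q$ is nilpotent, so it is the submodule of type 2.

\section{Relativistic Particles}

The massless particle has the first order action
\begin{equation}
S=\int d\tau\,\Big(p\cdot\dot x-\frac12\lambda p^2\Big).\tag{3.1}
\end{equation}
We use the bracket $\{f,g\}=\partial_pf\cdot\partial_xg-\partial_xf\cdot\partial_pg$. Suppose that $\{G,p^2\}=\rho\,p^2$ for some $\rho(x,p)$. Under $\delta x=\partial_pG$, $\delta p=-\partial_xG$, $\delta\lambda=-\rho\lambda$, the Lagrangian changes by the $\tau$ derivative of $p\cdot\partial_pG-G$. No equation of motion is used. For $G=\beta(p^2)\,x\cdot p$ this standard construction gives
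\begin{equation}
\delta x^\mu=\beta x^\mu+2\beta'(x\cdot p)\,p^\mu,\qquad\delta p_\mu=-\beta p_\mu,\qquad\delta\lambda=2\beta\lambda .\tag{3.2}
\end{equation}
This is an exact version of the scale transformation of [2]. It does not need the orthogonality of velocity and acceleration.

Every multiple of $p^2$ generates such an invariance, and the classical theory has uncountably many extensions of the conformal algebra. Indeed, for $j,j'\geq1$ the bracket $\{A_{r,j},A_{r',j'}\}$ has order $a+a'-1$ and is divisible by $q^{j+j'-1}$. So for each $0\leq c<1/2$ we obtain a different Lie algebra by adding to the conformal generators all $A_{r,j}$ with $j\geq1$ and $j-1\geq c(a-1)$.

In the quantum theory the constraint becomes $\Box\phi=0$. Since
\begin{equation}
[\Box,K_\mu]=4x_\mu\Box+(4\Delta+4-2d)\,\partial_\mu ,\tag{3.3}
\end{equation}
the generators (2.1) preserve it only when
\begin{equation}
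\Delta=\frac{d-2}{2}.\tag{3.4}
\end{equation}
We fix this value unless stated otherwise. The operators that vanish on the mass shell form the left ideal $J=W\Box$. It is a submodule whose symbols are the multiples of $q$, so
\begin{equation}
J=\bigoplus_{j\geq1}W_{r,j},\qquad I:=F\cap J=\bigoplus_{j\geq1}V_{r,j}.\tag{3.5}
\end{equation}
We call a multiplet \emph{off shell} if $j\geq1$ and \emph{traceless} if $j=0$. Since $\Box F\subset J$, the space $F+J$ is an associative algebra with the two-sided ideal $J$, and $I$ is a two-sided ideal of $F$.

Let $u\mapsto u^t$ be formal transposition, with $x^t=x$ and $\partial^t=-\partial$. The equation
\begin{equation}
\Box\,\vartheta(u)=u^t\,\Box\tag{3.6}
\end{equation}
defines an anti-automorphism $\vartheta$ of $F+J$. Explicitly, $\vartheta(G)=-G$ for $G\in\g$ and $\vartheta(w\Box)=w^t\Box$. This map commutes with the action of $\g$ and multiplies a principal symbol of order $a$ by $(-1)^a$. It therefore equals $(-1)^a$ on $(F+J)\cap W_\alpha$.

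Let $F^-$, $I^-$ and $J^-$ be the sums of the multiplets of odd order in $F$, $I$ and $J$. They are the $-1$ eigenspaces of $\vartheta$, so they are Lie algebras. By (3.6) their elements leave $\int\phi\Box\phi$ invariant.

For any $\Delta$, let $\tr$ be the projection of $F$ onto $V_{0,0}=\C$. It vanishes on $[\g,F]$, and hence on $[F,F]$ because $\g$ generates $F$. Its kernel $F^0$ is a Lie algebra. Finally, $W_{1,0}$ is the Lie algebra $\mathrm{Vect}$ of all operators $v\cdot\partial+(\Delta/d)\,\partial_\mu v^\mu$ with $v$ a polynomial vector field. We can now state the result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $d\geq3$ and $\Delta=(d-2)/2$. The Lie subalgebras of $W$ that contain $\g$ are exactly the following.}
\begin{enumerate}
\item[(i)] \emph{$\g+U$, where $U$ is $0$, $\C$, $\C[x]$ or, for even $d$, $\ker\Box^{d/2}\subset\C[x]$.}
\item[(ii)] \emph{$\mathrm{Vect}+U$, where $U$ is $0$, $\C$ or $\C[x]$.}
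\item[(iii)] \emph{The ten algebras}
\begin{equation}
\begin{array}{llll}
\g+I^-, & \g+I, & \g+J^-, & \g+J,\\
F^-, & F^-+I, & F^-+J^-, & F^-+J,\\
 & F^0, & & F^0+J,
\end{array}\tag{3.7}
\end{equation}
\emph{and the ten obtained by adding the constants to them.}
\item[(iv)] \emph{$W$ itself.}
\end{enumerate}
\emph{Their number is 27 for odd $d$ and 28 for even $d$.}
\medskip

These spaces have different multiplet contents, and the preceding remarks show that they close under commutators. All are defined over the reals, so the same list holds for real coefficients. The next two sections prove that there are no others.

\section{Commutators of Multiplets}

We write $\alpha\times\alpha'\to\alpha''$ when $V_{\alpha''}\subset[V_\alpha,V_{\alpha'}]$. By (2.4), this holds as soon as one element of $[V_\alpha,V_{\alpha'}]$ has a non-zero component in $V_{\alpha''}$. Below, $n$ and $\bar n$ are null vectors with $n\cdot\bar n=1$. We put $\xi=n\cdot x$ and $\pi=n\cdot\partial$, and we also write $\pi$ for the symbol $n\cdot p$. Barred letters refer to $\bar n$.

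\medskip
\noindent\textbf{Constant coefficients.} Let $f(\partial)\in V_\alpha$ and $g(\partial)\in V_{\alpha'}$. The operator $[[K_\mu,f],g]$ lies in $[V_\alpha,V_{\alpha'}]$. It has constant coefficients and equals $2\Gamma_\mu(\partial)$, where
\begin{equation}
\Gamma_\mu=a'g\,\frac{\partial f}{\partial p^\mu}+af\,\frac{\partial g}{\partial p^\mu}-p_\mu\,\partial_pf\cdot\partial_pg .\tag{4.1}
\end{equation}
For $f=q^j\pi^s$ and $g=q^{j'}\pi^{s'}$, with $m=s+s'$, we find
\begin{equation}
\Gamma_\mu=4jj'\,q^{j+j'-1}\pi^{m}p_\mu+(sa'+s'a)\,q^{j+j'}\pi^{m-1}n_\mu .\tag{4.2}
\end{equation}
Now $\pi^mp_\mu$ is a non-zero harmonic polynomial plus $mq\,\pi^{m-1}n_\mu/(2m+d-2)$. All coefficients are non-negative, so nothing cancels and
\begin{align}
(r,j)\times(r',j')&\to(r+r',\,j+j'-1) &&\text{if } j,j'\geq1,\tag{4.3}\\
(r,j)\times(r',j')&\to(r+r'-1,\,j+j') &&\text{if } a,a'\geq1,\ s+s'\geq1.\tag{4.4}
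\end{align}
Next take $f=\pi^r$, $g=\bar\pi^r$ and a non-zero vector $v$ orthogonal to $n$ and $\bar n$. Then $v\cdot\Gamma=-r^2(\pi\bar\pi)^{r-1}v\cdot p$, which is not harmonic for $r\geq2$. Hence
\begin{equation}
(r,0)\times(r,0)\to\text{some off shell multiplet}\qquad\text{if } r\geq2.\tag{4.5}
\end{equation}

\medskip
\noindent\textbf{Reduction to a line.} Let $B\subset W$ be the commutant of the translations $v\cdot P$ and the null rotations $n^\mu v^\nu M_{\mu\nu}$, for all $v$ orthogonal to $n$. These transformations respect normal ordering. The translations allow $x$ to appear only through $\xi$. The null rotations are transitive on the momenta with given $q$ and given $\pi\neq0$. An invariant is thus a polynomial in $\xi$, $q$, $\pi$ and $\pi^{-1}$, and negative powers cannot occur because $q$ is not constant on $\pi=0$. So $B$ has the basis $\xi^m\Box^j\pi^s$.

In $B$ the element $\pi$ is central and $[\Box,\xi]=2\pi$. We may therefore write $\Box=2\pi\partial_\xi$. Then $B$ is the sum over $r$ of $\pi^r$ times the operators of order at most $r$ on the $\xi$ line. Put
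\begin{equation}
H=\tfrac12[\pi,\bar n\cdot K]=D-\xi\bar\pi+\bar\xi\pi\in\g .\tag{4.6}
\end{equation}
The elements of the $r$-th summand are characterized by $[u,H]=2ru$. Using (3.3) and (3.4), we also have
\begin{equation}
[n\cdot K,\xi]=2\xi^2,\qquad[n\cdot K,\Box]=-4\xi\Box,\qquad[n\cdot K,\pi]=0 .\tag{4.7}
\end{equation}
Thus $\bar n\cdot P$ and $n\cdot K$ act on $B$ as commutators with $\partial_\xi$ and $2\xi^2\partial_\xi$, which generate an $sl(2)$.

The operators on the line split into eigenspaces $E_j$ of the Casimir operator of this $sl(2)$, and $E_j$ has the principal symbols $\C[\xi]\partial_\xi^j$. In particular $E_0=\C[\xi]$ and $E_1=\C[\xi]\partial_\xi$. Since $B$ is the commutant of a subset of $\g$, it is stable under the center of $U(\g)$ and splits according to (2.4). The space $B\cap W_{r,j}$ is stable under $sl(2)$ and has the symbols $\C[\xi]q^j\pi^{r-j}$. Therefore
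\begin{equation}
B\cap W_{r,j}=\pi^rE_j .\tag{4.8}
\end{equation}
By (2.7), a submodule of $W_{r,j}$ of type 2 or 3 contains all of $\pi^rE_j$. The module $V_{r,j}$ contains $\pi^re_j$, where $e_j$ is the spin $j$ module generated by $\partial_\xi^j$.

We claim that $e_1\subset[e_j,e_j]$ for $j\geq1$. To see this, deform the $sl(2)$ to
\[
\partial_\xi,\qquad h=\xi\partial_\xi+\tfrac12(1-N),\qquad k=\xi^2\partial_\xi+(1-N)\xi .
\]
These operators generate Feigin's algebra $gl(N)=\bigoplus_je_j$ [16], with $k^j\in e_j$. The projection $\tr$ onto $e_0$ is a trace that is polynomial in $N$. For a positive integer $N$ it is the normalized matrix trace on the polynomials of degree less than $N$. Thus $\tr h^2=(N^2-1)/12$ and
\begin{equation}
\begin{aligned}
\tr(k^j\partial_\xi^j)&=\frac{(-1)^j(j!)^2}{N}\sum_{m=0}^{N-1}\binom mj\binom{N-1-m+j}{j}\\
&=\frac{(-1)^j(j!)^2}{(2j+1)!}\prod_{i=1}^j(N^2-i^2).
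\end{aligned}\tag{4.9}
\end{equation}
The last expression holds for all $N$ by polynomiality. The $e_1$ component of $[\partial_\xi^j,k^j]$ is $c(N)h$ for a polynomial $c$, and
\[
c(N)\tr h^2=\tr\big([h,\partial_\xi^j]\,k^j\big)=-j\tr(k^j\partial_\xi^j).
\]
So $c(N)$ is a non-zero multiple of $\prod_{i=2}^j(N^2-i^2)$, and $c(1)\neq0$. This proves the claim, and gives
\begin{equation}
(r,j)\times(r,j)\to(2r,1)\qquad\text{if } j\geq1.\tag{4.10}
\end{equation}

\medskip
\noindent\textbf{Traceless multiplets.} We need one more rule, of the kind that underlies [9,10]. We compute in $F$ modulo $I$. From (2.1), (2.2) and (3.4),
\begin{equation}
K\cdot P\equiv u(D),\qquad P\cdot K\equiv u(-D),\qquad u(D)=2(D-1)(D-\Delta).\tag{4.11}
\end{equation}
Monomials of degree $r$ in the $P_\mu$ lie in $V_{r,0}+I$. So do monomials of degree $r$ in the $K_\mu$, because the adjoint group of $\g$ acts on $F$ by automorphisms, preserves every $V_\alpha$, and can interchange the spans of the $P_\mu$ and the $K_\mu$. Using (4.11) and the relations $P_\mu f(D)=f(D+1)P_\mu$ and $K_\mu f(D)=f(D-1)K_\mu$, we find that $[V_{r,0},V_{r,0}]+I$ contains
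\begin{equation}
\begin{aligned}
[P^{\mu_1}\cdots P^{\mu_r},K_{\mu_1}\cdots K_{\mu_r}]&\equiv\prod_{i=0}^{r-1}u(-D-i)-\prod_{i=0}^{r-1}u(D-i)\\
&=2^{r+1}\big(\sigma_1D^{2r-1}+\sigma_3D^{2r-3}+\cdots\big).
\end{aligned}\tag{4.12}
\end{equation}
Here $\sigma_1$ and $\sigma_3$ are elementary symmetric functions of the $2r$ numbers $1+i$ and $\Delta+i$, with $0\leq i<r$. For large $r$ we have $\sigma_1\sim r^2$ and $\sigma_3\sim r^6/6$.

The same submodule is stable under the operation $Cf=-[P^\mu,[K_\mu,f]]$. On polynomials in $D$,
\begin{equation}
Cf\equiv u(-D)\big(f(D+1)-f(D)\big)+u(D)\big(f(D-1)-f(D)\big).\tag{4.13}
\end{equation}
Thus $CD^k\equiv c_kD^k+c_k'D^{k-2}+\cdots$, with $c_k=2k(k+d-1)$ and $c'_k=O(k^4)$. Apply $C-c_{2r-1}$ to (4.12). The top term cancels, and the coefficient of $2^{r+1}D^{2r-3}$ is
\[
\sigma_1c'_{2r-1}-\sigma_3(c_{2r-1}-c_{2r-3})\sim-\tfrac83\,r^7 .
\]
This is non-zero for large $r$. Since $(x\cdot p)^{2r-3}$ is not divisible by $q$, we obtain
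\begin{equation}
(r,0)\times(r,0)\to(2r-3,0)\qquad\text{for all sufficiently large } r.\tag{4.14}
\end{equation}

\medskip
\noindent\textbf{Reversing the rules.} We now show that
\begin{equation}
\alpha\times\alpha'\to\alpha''\quad\text{implies}\quad\alpha''\times\alpha'\to\alpha\tag{4.15}
\end{equation}
\emph{whenever $\alpha$ and $\alpha''$ are both off shell or both traceless.} The trace form cannot be used directly, because it vanishes on $I$. We therefore vary $\Delta$, as in Jantzen's filtration [15]. An integral formula for the form is given in [12], but we will not need it.

First we check that the only two-sided ideals of $F$ are $0$, $I$ and $F$. The algebra $F$ has no non-zero finite-dimensional module, since $\Delta(\Delta-d)<0$. A non-zero ideal $Y$ contains some $V_\alpha$. Multiplying by $\Box$ and using (4.10), we see that it contains $\Box H_m(\partial)$ for some $m\geq1$. The polynomials in $H_m$ have no common zero except $p=0$, so they generate all polynomials of high degree. Hence $Y$ contains all but finitely many off shell $V_\alpha$. The left module $I/(I\cap Y)$ is then finite-dimensional, so $I\subset Y$. If $Y\neq I$, then $Y$ also contains some $H_r(\partial)$. In that case $F/Y$ is finite-dimensional, and $Y=F$.

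Now let $\Delta$ vary, identifying each $V_\alpha$ with its space of symbols. The components of a product are polynomial in $\Delta$. The $V_\alpha$ are self-dual and inequivalent, so they are orthogonal for the form $\tr(uv)$. On $V_\alpha$ we have
\begin{equation}
\tr(uv)=N_\alpha(\Delta)\,\langle u,v\rangle ,\tag{4.16}
\end{equation}
where $\langle\,,\rangle$ is a fixed non-degenerate invariant form and $N_\alpha$ is a polynomial. Let $\nu(\alpha)$ be its order of vanishing at the value (3.4).

For $u\in V_\alpha$, $v\in F$ and $w\in V_{\alpha''}$, cyclicity of the trace gives
\begin{equation}
\begin{aligned}
N_{\alpha''}\,\langle(uv)_{\alpha''},w\rangle&=N_\alpha\,\langle u,(vw)_\alpha\rangle,\\
N_{\alpha''}\,\langle(vu)_{\alpha''},w\rangle&=N_\alpha\,\langle u,(wv)_\alpha\rangle,
\end{aligned}\tag{4.17}
\end{equation}
where a subscript denotes a component. So for each $k$ the sum of the $V_\alpha$ with $\nu(\alpha)\geq k$ is an ideal at the value (3.4). It must be $0$, $I$ or $F$. Therefore $\nu$ is constant on the traceless multiplets and constant on the off shell multiplets.

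Both constants are finite. In the first case this follows from $\tr 1=1$. In the second case, take $\Delta=-1$. Then $F$ acts irreducibly on the span of $1$, $x_\mu$ and $x^2$, so it maps onto the full matrix algebra, and $\tr$ is the normalized matrix trace. As $\Box$ does not vanish on this space, $N_{1,1}(-1)\neq0$.

Finally, subtract the two equations (4.17), taking $v\in V_{\alpha'}$. When $\nu(\alpha)=\nu(\alpha'')$, the ratio $N_{\alpha''}/N_\alpha$ has a finite non-zero limit at (3.4). So $\langle[u,v]_{\alpha''},w\rangle\neq0$ implies $[v,w]_\alpha\neq0$. This proves (4.15).

\section{Extended Conformal Algebras}

Let $L$ be a Lie algebra with $\g\subset L\subset W$. It is determined by the types $T(\alpha)$ of the submodules $L_\alpha=L\cap W_\alpha$. We say that $\alpha$ \emph{occurs} if $T(\alpha)\geq1$, that is, if $V_\alpha\subset L$. Two lemmas connect the rules of section 4 with the infinite-dimensional multiplets.

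\medskip
\noindent\textbf{Lemma 1.} \emph{If $\alpha'$ occurs and $\alpha\times\alpha'\to\alpha''$, then $T(\alpha'')\geq T(\alpha)$.}

\medskip
\noindent\emph{Proof.} Send $w\in W_\alpha$ to the map $v\mapsto[v,w]_{\alpha''}$ on $V_{\alpha'}$. This is a homomorphism of modules from $W_\alpha$ to $V_{\alpha'}^*\otimes W_{\alpha''}$. It is non-zero on $V_\alpha$, which lies in every non-zero submodule, so it is injective. It embeds $L_\alpha$ in $V_{\alpha'}^*\otimes L_{\alpha''}$. Thus if $L_{\alpha''}$ is zero, is finite-dimensional, or has $Q$ nilpotent, the same is true of $L_\alpha$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Lemma 2.} \emph{If $T(\alpha)\geq2$ and $\alpha$ has order $a\geq1$, then some multiplet of order $2a-1$ has type 3. If $\alpha$ is off shell, this multiplet can be chosen off shell.}

\medskip
\noindent\emph{Proof.} By (2.7), $L_\alpha$ contains operators with symbols $\xi^mq^j\pi^s$ and $\bar\xi^{m'}q^j\bar\pi^s$ for all $m$ and $m'$. Their Poisson brackets are the symbols of order $2a-1$ of their commutators. These commutators lie in $L$, and also in $J$ if $j\geq1$. There are finitely many multiplets of order $2a-1$. If the lemma failed, one power of $Q$ would annihilate all these brackets. It would then annihilate the formal series
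\begin{equation}
\{e^{\xi}q^j\pi^s,\,e^{\bar\xi}q^j\bar\pi^s\}=e^{\xi+\bar\xi}\,(\bar\pi-\pi)\,(\pi\bar\pi)^{s-1}q^{2j-1}\,(2j\pi\bar\pi+sq).\tag{5.1}
\end{equation}
But this series is non-zero, and $Q$ multiplies it by $(n+\bar n)^2=2$. \hfill$\blacksquare$

\medskip
Suppose first that $L$ contains only operators of order at most one. By Lemma 2, $T(1,0)$ is 1 or 3. The first case gives (i). In the second case $L\cap\C[x]$ is stable under all polynomial vector fields, so it is $0$, $\C$ or $\C[x]$. This gives (ii).

From now on $L$ contains an operator of order at least two. We proceed in four steps.

\medskip
\noindent\textbf{Step 1: the multiplet $(2,1)$ occurs.} By (4.5) some off shell multiplet occurs. By (4.10), $(m,1)$ occurs for some $m\geq2$. Repeated use of (4.3) shows that $(4m,1)$ occurs. On the other hand, (4.4) gives $(2m-1,2)$, and then (4.10) gives $(4m-2,1)$. By (4.3) we have $(2,1)\times(4m-2,1)\to(4m,1)$. Reversing this rule with (4.15) shows that $(2,1)$ occurs.

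\medskip
\noindent\textbf{Step 2: the off shell part of $L$.} Use (4.3) and (4.4) with $\alpha'=(2,1)$, together with their reverses. Lemma 1 gives
\begin{equation}
T(r,j)=T(r+2,j)=T(r+1,j+1)\qquad(j\geq1).\tag{5.2}
\end{equation}
So all off shell multiplets of odd order have the type $T_-=T(2,1)\geq1$. All those of even order have the type $T_+=T(1,1)$.

If $T_+\geq1$, we may also use (4.3) and its reverse with $\alpha'=(1,1)$. This gives $T(r,j)=T(r+1,j)$ for $j\geq1$, and so $T_+=T_-$. Lemma 2 then excludes $T_-=2$. The pair $(T_-,T_+)$ is thus $(1,0)$, $(1,1)$, $(3,0)$ or $(3,3)$. In other words,
\begin{equation}
L\cap J=I^-,\quad I,\quad J^-\quad\text{or}\quad J.\tag{5.3}
\end{equation}

\medskip
\noindent\textbf{Step 3: if $T(r,0)\geq2$ for some $r\geq0$, then $L=W$.} In this case $L$ contains $\pi^rf(\xi)$ for every polynomial $f$. By (5.3) it also contains $\pi^3\partial_\xi^2\in V_{3,2}$. The commutator is
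\begin{equation}
[\pi^3\partial_\xi^2,\,\pi^rf]=2\pi^{r+3}f'\partial_\xi+\pi^{r+3}f''.\tag{5.4}
\end{equation}
By (4.8) the two terms lie in $W_{r+3,1}$ and $W_{r+3,0}$, so both multiplets have type at least 2. Repeating the argument gives $T(r+6,1)\geq2$. The orders of $(r+3,1)$ and $(r+6,1)$ have opposite parities, so $J\subset L$ by (5.3).

For $v\in J$ and $w\in L$ we now have $vw=[v,w]+wv\in L$. Hence the left ideal $Z=J+JL$ is contained in $L$. It is stable under $\g$, and it contains $[\Box,\xi\pi^r]=2\pi^{r+1}$.

Suppose that $\pi^m\in Z$ with $m\geq1$. Since $Z$ is Lorentz invariant and contains $J$, it contains all derivatives of order $m$. By (4.6) it also contains
\begin{equation}
[\pi^m,\bar n\cdot K]=2m\,(H+m-1)\,\pi^{m-1}.\tag{5.5}
\end{equation}
As $H-\Delta$ is a vector field, $(H-\Delta)\pi^{m-1}\in Z$. So $(\Delta+m-1)\pi^{m-1}\in Z$, and the coefficient is positive. Descending in $m$, we reach $1\in Z$. Therefore $L=W$, which is case (iv).

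\medskip
\noindent\textbf{Step 4: the traceless part of $L$.} We may now assume that $T(r,0)\leq1$ for all $r$. If no $(r,0)$ with $r\geq2$ occurs, $L$ is in the first row of (3.7), possibly with the constants added.

Otherwise, (4.4) shows that $(2r-1,0)$ occurs whenever $(r,0)$ does, so arbitrarily large $r$ occur. For a large such $r$, (4.14) shows that $(2r-3,0)$ occurs as well. By (4.4) we have $(3,0)\times(2r-3,0)\to(2r-1,0)$. Reversing this rule shows that $(3,0)$ occurs. Using (4.4) and its reverse with $\alpha'=(3,0)$, we get
\begin{equation}
T(r,0)=T(r+2,0)\qquad(r\geq1).\tag{5.6}
\end{equation}
Thus all odd $r$ occur. If no even $r\geq2$ occurs, we obtain the second row of (3.7). If one occurs, they all do. In that case $(2,0)\times(2,1)\to(3,1)$ forces $T_+\geq1$, and we obtain the third row. In each row $T(0,0)$ can be 0 or 1. This gives (iii) and completes the proof of the theorem.

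\section{Non-commutative Geometry}

Let us return to the generators $G^*=(1+\beta)G$ of [2], with $G\in\g$ and $\beta$ a non-constant polynomial in $\Box$. Since $\beta$ does not commute with $x^\mu$, their brackets contain its derivative. For example,
\begin{equation}
[D^*,P^*_\mu]=-(1+\beta+2\Box\beta')\,P^*_\mu .\tag{6.1}
\end{equation}
The last term is absent from the algebra written in [2].

An off shell extension is a Lie algebra that contains $\g$ and reduces to it on the mass shell, so that $\g\subset L\subset\g+J$. By the theorem, \emph{there are exactly four such algebras other than $\g$}, namely those in the first row of (3.7). This should be compared with the continuum of classical extensions found in section 3.

The $G^*$ lie in $\g+I$ and have order greater than one. With the symmetric ordering $G+\frac12(\beta G+G\beta)$ they are odd under $\vartheta$, so together with $\g$ they generate exactly $\g+I^-$. With the ordering $(1+\beta)G$, the generator $D^*$ has the non-zero even part $\Box\beta'$, and the algebra generated is exactly $\g+I$. In both cases the result is independent of $\beta$. The new generators form the two-row Young diagrams $(r+j,r-j)$ with $j\geq1$, each appearing once, with $r+j$ odd in the symmetric case. These are the diagrams of the partially massless higher spin generators of [12].

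The theorem also shows that $\g$ lies in exactly two maximal subalgebras of $W$. One consists of the operators of order at most one. The other is $F+J$. By maximality, $F+J$ is the algebra of all operators $u$ with $\Box u\in J$, in agreement with [7]. Adding to $\g$ one operator of order at least two and one operator that does not preserve the constraint therefore produces all of $W$. The two operators may coincide.

Now consider deformed coordinates
\begin{equation}
X_\mu=x_\mu+Y_\mu ,\tag{6.2}
\end{equation}
where each normal ordered term of $Y_\mu$ has at least as many derivatives as factors of $x$. This says that every correction carries a positive power of a length. Snyder's coordinates $x_\mu+\ell^2(x\cdot\partial)\partial_\mu$ have this form. So do the rescaled coordinates of [2] with $\beta(0)=0$, for which
\begin{equation}
X_\mu=x_\mu(1+\beta),\qquad[X_\mu,X_\nu]=2M_{\mu\nu}\,\beta'(1+\beta).\tag{6.3}
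\end{equation}
A Lie algebra containing $D$ and $X_\mu$ also contains $x_\mu$, which is the component of $X_\mu$ of dilatation weight one. If it contains $\g$, it then has $T(0,0)\geq2$. We conclude that \emph{if some $X_\mu$ has order at least two, the conformal generators and the $X_\mu$ generate the whole Weyl algebra}. The undeformed coordinates generate with $\g$ only an algebra of class (i). Both Snyder's deformation and (6.3) lead to the largest possible algebra, however small their non-zero deformation parameters are.

We end with the superparticle. Its action is (3.1) with $\dot x^\mu$ replaced by $\dot x^\mu-i\bar\theta\gamma^\mu\dot\theta$, where $\theta$ is an anticommuting Majorana spinor with $\bar\theta\gamma^\mu\theta=0$. Supplement (3.2) by $\delta\theta=\frac12\beta\theta$. The variation of $p_\mu\bar\theta\gamma^\mu\dot\theta$ is then $\frac12\dot\beta\,p_\mu\bar\theta\gamma^\mu\theta=0$, so the exact invariance (3.2) extends to the supersymmetric theory. We have not classified the extensions in that case. The theorem concerns the bosonic particle and operators with polynomial coefficients.

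\end{document}
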